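\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Presentations of categories of cubes with transverse degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\hb}{\widehat{\square}}
\newcommand{\ob}{\overline{\square}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
  Transverse symmetric precubical sets are the presheaves over the
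  category of adjacency-preserving maps between cubes. Gaucher asked
  for a small presentation of this category, and he conjectured one
  for its submonoids of comparator networks. We prove that neither
  exists, and that adding generators does not help: no monoidal
  category of non-expansive maps between cubes which contains the
  symmetry and the comparator is finitely presented. In particular,
  comparator circuits have no finite complete system of local
  identities. The smallest presentation of the monoid of comparator
  networks on $n$ wires has size $2^{\Theta(n^2\log n)}$, and the
  category of all adjacency-preserving maps needs doubly exponentially
  many generators. We also prove that these obstructions disappear
  when a map is replaced by the linear operator it induces on
  execution paths. The whole category is then presented by Gaucher's
  relations and two further ones. This gives a presentation of the
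  Hecke group algebra of the symmetric group of the form conjectured
  by Hivert and Thi\'ery.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Presentation of the results}

In a higher dimensional automaton, $n$ independent actions span an
$n$-cube \cite{Pra91} \cite{vG06}. Such automata are presheaves over a
category whose objects are the cubes $[n]=\{0<1\}^n$, and this
category is normally handled through generators and relations. Finite
presentations are known for the categories built from faces,
degeneracies, connections and symmetries \cite{GM03}. While studying
the parallel composition of CCS, Gaucher \cite{Gau10} proved that
there is exactly one category of cubes for which the coskeleton
recovers every cube from its edges. It is the category $\hb$ of all
\textit{adjacency-preserving maps}. Its simplest non-injective
morphism is the \textit{transverse degeneracy}
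\[\gamma(\epsilon_1,\epsilon_2)=
(\max(\epsilon_1,\epsilon_2),\min(\epsilon_1,\epsilon_2)).\]
The directed homotopy theory of presheaves over $\hb$ has since been
developed in \cite{Gau24} \cite{Gau26}. Three problems were left open
in \cite{Gau10}. The first is to find a small presentation of $\hb$.
The second is a conjectured presentation of the monoid $M_n$ of
endomorphisms of $[n]$ generated by symmetries and transverse
degeneracies. The third is to describe the presheaf of labels.

The first two problems reach beyond concurrency. The map $\gamma$ is
the comparator of sorting networks \cite{Knu98} and of comparator
circuits \cite{MS92} \cite{CFL14}, so a presentation of $M_n$ is a
complete system of identities for comparator networks. The
endomorphisms of $\hb$ are the multimorphisms of binary submodular
functions \cite{ZCJ09}. The linear span of $M_n$ acting on
permutations is the Hecke group algebra of Hivert and Thi\'ery
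\cite{HT09}.

The main result of this paper is that the comparator rules out a
finite presentation in any category of non-expansive maps.
\begin{enumerate}
\item No monoidal category of non-expansive maps between cubes which
  contains the symmetry and $\gamma$ is finitely presented
  (Theorem~\ref{nofinite}). Comparator circuits therefore have no
  finite complete system of identities, even if one allows constants,
  discarded wires, negations and arbitrary auxiliary non-expansive
  gates.
\item Every presentation of $M_n$ has at least $|M_n|^{1/4-o(1)}$
  generators and relations, and $|M_n|=2^{\Theta(n^2\log n)}$
  (Theorem~\ref{size}). The multiplication table is thus optimal up to
  a polynomial. The conjectured presentation fails for every $n\geq 3$
  (Proposition~\ref{infinite}).
\item Every generating set of $\hb$ contains at least
  $2^{2^{n-3}}/n!$ endomorphisms of $[n]$, for $n\geq3$
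  (Theorem~\ref{generators}).
\end{enumerate}

The proof of (1) and (2) uses a network whose last comparator never
acts. Two inputs at distance $4$ have the same output. At a moment
when their images are at distance $2$, we take the intersection of
these images, which no input reaches, and we run the rest of the
network on it. The result detects the idle comparator. It can be
changed only by a relation which takes the distance from $4$ to $0$,
and we show that such a relation must record the middle part of the
network.

The second result goes in the opposite direction. A map of $\hb$ acts
on the free abelian group generated by the execution paths of a cube.
For this action, every adjacency-preserving map is an integer
combination of composites of faces, symmetries and transverse
degeneracies. All linear identities between such composites follow
from the relations of \cite{Gau10}, a transitivity relation, and the
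relation $\gamma+\sigma\gamma=1+\sigma$ (Theorem~\ref{lincat}). So
$\hb$ does have a small presentation after linearization. Hivert and
Thi\'ery conjectured a presentation of the Hecke group algebra by
commutations and by relations involving two consecutive indices
\cite[Conjecture~3.5]{HT09}. Theorem~\ref{hecke} gives a presentation
of this form over $\Z$, and it reduces the completeness of any such
list to the case $n=3$. The third problem of \cite{Gau10} is solved in
Proposition~\ref{labels}.

Three ingredients come from earlier work. The role of medians for
non-expansive maps of cubes goes back to Bandelt \cite{Ban84} and
Feder \cite{Fed95}. The bound on the number of useful comparators in
Proposition~\ref{upper} is due to Graham (see \cite[\S5.3.4]{Knu98}
and \cite{GR20}). Proposition~\ref{basis} and its proof are due to
Hivert and Thi\'ery. The closest results on presentations of circuits
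that we know are the finite presentations of \cite{Laf03}, where wires
can be duplicated, and the theorem of \cite{CDP24} that unitary
quantum circuits need rules on unboundedly many qubits. The networks
built here do not sort, and we leave open whether finitely many
identities connect all sorting networks.

\section{Outline of the paper and reading guide}

After this introduction, the paper has three parts and an appendix.
\begin{enumerate}
\item Section~\ref{cubes} and Section~\ref{factors} fix the notation
  and collect elementary facts about non-expansive maps.
\item Section~\ref{core} contains the main argument, summed up in
  Theorem~\ref{main}. Section~\ref{bounds} proves the quantitative
  bounds. Section~\ref{ring} treats the Hecke group algebra and is
  independent of these two sections.
\item Section~\ref{circuits} and Section~\ref{paths} apply the results
  to circuits and to execution paths.
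\end{enumerate}
The appendix, Section~\ref{lab}, describes the presheaf of labels. A
reader who only wants the theorem on circuits can go from
Section~\ref{core} directly to Section~\ref{circuits}.

\section{Prerequisites}

We use the language of strict monoidal categories and of their
presentations, for which \cite{Laf03} is a convenient reference.
Section~\ref{ring} needs the basic facts about length, descents and
parabolic cosets in the symmetric group \cite{BB05}, and about the
$0$-Hecke relations \cite{Nor79}. No homotopy theory is used.

\part{About non-expansive maps between cubes}

\section{Categories of cubes and their presentations}
\label{cubes}

This section introduces the categories under study and makes precise
what a presentation is.

\subsection*{Maps between cubes}

\begin{nota}
  A vertex of $[n]$ is identified with a subset of the set
  $\{1,\dots,n\}$ of {\rm wires}. We write $z+p$ for $z\cup\{p\}$ and
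  $z-p$ for $z\setminus\{p\}$. The distance between two vertices is
  $d(z,z')=|z\sd z'|$, where $\sd$ is the symmetric difference.
\end{nota}

\begin{defn}
  A map $f:[m]\to[n]$ is {\rm non-expansive} if $d(fz,fz')\leq
  d(z,z')$ for all $z,z'$. It is {\rm adjacency-preserving} if it is
  strictly increasing and sends vertices at distance $1$ to vertices
  at distance $1$. It is {\rm graded} if it is increasing and
  $|f(z)|=|z|$ for all $z$.
\end{defn}

The non-expansive maps form a strict monoidal category $\Lip$, with
$[m]\otimes[n]=[m+n]$. The adjacency-preserving maps form a monoidal
subcategory $\hb$. Its endomorphisms are exactly the graded maps
$[n]\to[n]$, since a strictly increasing self-map preserves maximal
chains.

\begin{nota}
  The face map $\delta_i^\alpha$ inserts $\alpha\in\{0,1\}$ in
  position $i$. The symmetry $\sigma_i$ exchanges the wires $i$ and
  $i+1$. For $p\neq q$, the {\rm comparator} $\gamma_{pq}:[n]\to[n]$
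  puts the maximum of the coordinates $p$ and $q$ on the wire $p$ and
  their minimum on the wire $q$. Let $\gamma_i=\gamma_{i,i+1}$. The
  faces generate a category $\square$, the faces and symmetries
  generate $\square_S$, and the faces, symmetries and comparators
  generate $\ob$. Let $M_n=\ob([n],[n])$.
\end{nota}

No map of $\hb$ lowers the dimension. Every map of $\hb$ is uniquely
an endomorphism followed by a map of $\square$
\cite[Proposition~3.1.14]{Gau10}.

\begin{lem}\label{graded}
  Let $e:[n]\to[N]$ be graded.
  \begin{enumerate}
  \item If $|e(z)\cup e(z')|=|z\cup z'|$, then $e(z\cup z')=e(z)\cup
    e(z')$ and $e(z\cap z')=e(z)\cap e(z')$. This applies when
    $|z|=|z'|$, $d(z,z')=2$ and $e(z)\neq e(z')$.
  \item If $j\in z$ and $p\notin z$, exactly two vertices lie strictly
    between $e(z-j)$ and $e(z+p)$. Both $e(z)$ and $e(z+p-j)$ are
    among them.
  \item If $N=n$ and $e$ is injective on singletons, then $e$ is a
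    permutation of the wires.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (1), one has $e(z)\cup e(z')\subseteq e(z\cup z')$ and $e(z\cap
  z')\subseteq e(z)\cap e(z')$, and it remains to compare
  cardinalities. Assertion (2) holds because $e(z-j)\subseteq e(z+p)$
  and these sets differ by two elements. For (3), the set $e(z)$
  contains the $|z|$ distinct singletons $e(\{p\})$ with $p\in z$.
\end{proof}

\subsection*{Presentations}

\begin{defn}
  Fix a family of maps of $\Lip$, called {\rm generators}. A {\rm
    word} is a composable sequence of generators, and its {\rm value}
  is its composite. A {\rm relation} is a pair of words with the same
  value, which is then called the value of the relation. Given a set
  of relations, two words are {\rm equivalent} if one is obtained from
  the other by repeatedly replacing a subword which is one side of a
  relation by the other side. These data form a {\rm presentation} of
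  the category spanned by the generators if any two words with the
  same value are equivalent. The {\rm size} of a presentation is the
  number of its generators and relations.
\end{defn}

A monoid is regarded as a category with one object. A presentation of
$\ob$ or of $\hb$ restricts to a presentation of each endomorphism
monoid, because no map lowers the dimension.

The following relations hold in $M_n$, where $|i-j|\geq2$
\cite[Proposition~3.1.20]{Gau10}:
\begin{gather}
  \sigma_i^2=1,\qquad
  \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
  \sigma_i\sigma_j=\sigma_j\sigma_i, \tag{R1}\\
  \gamma_i^2=\gamma_i,\qquad
  \gamma_i\gamma_{i+1}\gamma_i=\gamma_{i+1}\gamma_i\gamma_{i+1},\qquad
  \gamma_i\gamma_j=\gamma_j\gamma_i, \tag{R2}\\
  \gamma_i\sigma_i=\gamma_i,\qquad
  \sigma_{i+1}\gamma_i\sigma_{i+1}=\sigma_i\gamma_{i+1}\sigma_i,\qquad
  \gamma_i\sigma_j=\sigma_j\gamma_i. \tag{R3}
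\end{gather}
Conjecture~3.1.21 of \cite{Gau10} states that they present $M_n$.

\begin{prop}\label{infinite}
  For $n\geq3$, the monoid presented by {\rm (R1)--(R3)} is infinite.
  In particular it is not $M_n$.
\end{prop}

\begin{proof}
  Consider the set made of a point $\ast$ and of the triples $(p,q,k)$
  with $p\neq q$ in $\{1,\dots,n\}$ and $k\in\N$. All generators fix
  $\ast$. Let $\sigma_i$ act on $p$ and $q$ by the transposition
  $(i\ i+1)$, and let
  \[\gamma_i(p,q,k)=\begin{cases}
    \ast&\text{if }p\notin\{i,i+1\},\\
    (i,i+1,k)&\text{if }\{p,q\}=\{i,i+1\},\\
    (i,i+1,k+1)&\text{otherwise.}
  \end{cases}\]
  The relations (R1), (R3) and $\gamma_i^2=\gamma_i$ are immediate.
  The operators $\gamma_{i+1}\gamma_i$, and $\gamma_i\gamma_j$ for
  $|i-j|\geq2$, send everything to $\ast$, which gives the rest of
  (R2). Finally $\gamma_1\sigma_2(1,2,k)=(1,2,k+1)$, so the powers of
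  $\gamma_1\sigma_2$ are distinct.
\end{proof}

The question is therefore whether further relations, or further
generators, can repair the conjecture.

\section{Initial factors and medians}
\label{factors}

The two lemmas of this section are all that we need to know about
general non-expansive maps.

\begin{defn}
  Let $f:[n]\to[n]$ be graded. An {\rm initial factor} of $f$ is a
  non-expansive map $c:[n]\to[N]$ such that $f=sc$ for some
  non-expansive map $s$. Its {\rm normalization} is the map
  $\bar c(z)=c(z)\sd c(\varnothing)$.
\end{defn}

Note that $d(\bar cz,\bar cz')=d(cz,cz')$ for all $z,z'$.

\begin{lem}\label{normal}
  The normalization of an initial factor $c$ of $f$ is graded.
  Moreover, $\bar c(z)\subseteq\bar c(z')$ implies $f(z)\subseteq
  f(z')$.
\end{lem}

\begin{proof}
  Two vertices satisfy $z\subseteq z'$ if and only if $d(z,z')\leq
  |z'|-|z|$. If $z\subseteq z'$, then
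  \[|z'|-|z|=d(z,z')\geq d(\bar cz,\bar cz')\geq d(fz,fz')=|z'|-|z|.\]
  Taking $z=\varnothing$ shows that $\bar c$ preserves cardinality. The
  same equalities then show that it is increasing. If $\bar c(z)
  \subseteq\bar c(z')$, then $d(fz,fz')\leq d(\bar cz,\bar
  cz')=|fz'|-|fz|$.
\end{proof}

The \textit{median} $\med(z_1,z_2,z_3)$ is the set of wires which
belong to at least two of $z_1,z_2,z_3$. It is the only vertex $\mu$
such that $d(z_k,\mu)+d(\mu,z_l)=d(z_k,z_l)$ whenever $k\neq l$.

\begin{lem}\label{median}
  If a non-expansive map $g$ preserves the three distances between
  $z_1,z_2,z_3$, then
  $g(\med(z_1,z_2,z_3))=\med(gz_1,gz_2,gz_3)$.
\end{lem}

\begin{proof}
  Let $\mu=\med(z_1,z_2,z_3)$. For $k\neq l$, one has
  $d(gz_k,g\mu)+d(g\mu,gz_l)\leq d(z_k,z_l)=d(gz_k,gz_l)$. The
  triangle inequality forces equality.
\end{proof}

\part{Mathematical treatment}

\section{An idle comparator which cannot be removed locally}
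\label{core}

In this section we construct a large family of identities between
comparator networks. We then prove that a derivation of one of them
must use a generator or a relation from which the identity can be
read off.

\subsection*{The networks}

Fix $m\geq2$ and $n\geq2m+4$. Among the $n$ wires, choose four wires
$a,a',b,b'$ and two sets $I$ and $J$ of $m$ wires each, all disjoint.
In this section, $i$ always denotes an element of $I$, and $j,j'$
denote distinct elements of $J$.

\begin{defn}
  A {\rm schedule} is a family $\lambda=(<_i)_{i\in I}$ of total
  orders on $J$. The network $w_\lambda$ applies the following
  comparators, in this order:
  \begin{enumerate}
  \item $\gamma_{aa'}$ and $\gamma_{bb'}$;
  \item $\gamma_{a'b'}$;
  \item $\gamma_{jb'}$ for all $j\in J$;
  \item for each $i\in I$ in turn, $\gamma_{ji}$ for all $j\in J$, in
    the order $<_i$;
  \item $\gamma_{ai}$ for all $i\in I$;
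  \item $\gamma_{ab}$.
  \end{enumerate}
  Where no order is specified, the order of the wires is used. The
  network $w'_\lambda$ is $w_\lambda$ followed by $\gamma_{aa'}$.
\end{defn}

There are $(m!)^m$ schedules. Fix one of them, and let $f:[n]\to[n]$
be the map computed by $w_\lambda$.

\begin{prop}\label{idle}
  The network $w'_\lambda$ also computes $f$.
\end{prop}

\begin{proof}
  Let $\alpha\geq\alpha'$ and $\beta\geq\beta'$ be the values on the
  wires $a,a',b,b'$ after step (1). At the end of $w_\lambda$, the
  wire $a'$ carries $\max(\alpha',\beta')$ and the wire $a$ carries at
  least $\max(\alpha,\beta)$. So the last comparator of $w'_\lambda$
  does nothing.
\end{proof}

\begin{nota}
  Let $x=J+a+a'$, $y=J+b+b'$ and $K=x\cup y$.
\end{nota}

\begin{lem}\label{values}
  The map $f$ takes the following values.
  \begin{enumerate}
  \item[(V1)] $f(J)=J$ and $f(J-j)=J-j$.
  \item[(V2)] $f(x)=f(y)=x$ and $f(x-j)=f(y-j)=x-j$.
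  \item[(V3)] $f$ fixes $J+a+b$, $J+a+i$ and $J+a-j$, and
    $f(J+b+i)=J+a+b$.
  \item[(V4)] $f(J+i-j)=J$, and $f(J+i-j-j')=J-j'$ if $j<_ij'$.
  \item[(V5)] $b'\in f(K)$ and $b'\notin f(K+i-j)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Think of a vertex as a set of tokens on the wires. The comparator
  $\gamma_{pq}$ moves a token from $q$ to $p$ if $p$ is empty, and
  does nothing otherwise. No token moves for the inputs $J$, $J-j$,
  $x$, $x-j$, $J+a+b$, $J+a+i$, $J+a-j$ and $K$. For $y$ and $y-j$,
  the moves are $b'\to a'$ at step (2) and $b\to a$ at step (6). For
  $J+b+i$, the only move is $i\to a$ at step (5). In (V4), the token
  on $i$ moves at step (4) to the first empty wire of $J$ for $<_i$.
  For $K+i-j$, the token on $b'$ moves to $j$ at step (3), and no
  comparator can bring a token to $b'$.
\end{proof}

\subsection*{Early and late initial factors}

Let $c$ be an initial factor of $f$. The distance $d(cx,cy)$ is at
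most $d(x,y)=4$, and it is even by Lemma~\ref{normal}.

\begin{defn}
  The initial factor $c$ is {\rm early}, {\rm middle} or {\rm late}
  according as $d(cx,cy)$ equals $4$, $2$ or $0$.
\end{defn}

The next two propositions say that step (4) has not begun in an early
factor and is visible in a late one. They hold for arbitrary initial
factors, and not only for those made of comparators.

\begin{prop}\label{early}
  Let $e$ be the normalization of an early initial factor. Write
  $e(J)=u$, $e(J+i)=u+q_i$ and $e(J-j)=u-p_j$. Then the wires $p_j$
  are pairwise distinct, and
  \[e(J+i-j)=u+q_i-p_j,\qquad e(J+i-j-j')=u+q_i-p_j-p_{j'}.\]
\end{prop}

\begin{proof}
  The $p_j$ are distinct by (V1). By (V1) and (V2), the set $f(x-j)$
  does not contain $f(J)$. So $e(x-j)$ does not contain $u$, by
  Lemma~\ref{normal}. It does contain $u-p_j$, and therefore it omits
  $p_j$. Hence $e(x-j)=e(x)-p_j$. In the same way
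  $e(y-j)=e(y)-p_j$. Since $d(ex,ey)=4$, Lemma~\ref{graded}(1) gives
  \[e(K)=e(x)\cup e(y),\qquad
  e(K-j)=e(x-j)\cup e(y-j)=e(K)-p_j.\]

  Suppose that $e(J+i-j)=u$. Then $e(K+i-j)$ contains $e(K-j)\cup
  u=e(K)$. These two sets have the same cardinality, so they are
  equal, and $f(K+i-j)=f(K)$. This contradicts (V5). By
  Lemma~\ref{graded}(2), it follows that $e(J+i-j)=u+q_i-p_j$. The
  last formula is Lemma~\ref{graded}(1) applied to $J+i-j$ and
  $J+i-j'$.
\end{proof}

\begin{prop}\label{late}
  Let $e$ be the normalization of a late initial factor. Then
  $e(J+i-j)=e(J)$. Moreover, $e(J+i-j-j')=e(J-j')$ if and only if
  $j<_ij'$.
\end{prop}

\begin{proof}
  If $e(J+a)\neq e(J+b)$, then Lemma~\ref{graded}(1) gives
  \[e(J+a+b)=e(J+a)\cup e(J+b)\subseteq e(x)\cup e(y)=e(x).\]
  Then $f(J+a+b)\subseteq f(x)$, which contradicts (V2) and (V3). So
  $e(J+a)=e(J+b)$.

  If $e(J+i)$ were different from this common value, then $e(J+a+i)$
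  and $e(J+b+i)$ would both be equal to $e(J+a)\cup e(J+i)$. This
  contradicts (V3). So $e(J+i)=e(J+a)$.

  The three vertices $e(J)$, $e(J+i-j)$ and $e(J+a-j)$ now lie
  strictly between $e(J-j)$ and $e(J+a)$. The third differs from the
  first two by (V1), (V3) and (V4). Hence the first two are equal, by
  Lemma~\ref{graded}(2).

  Finally, $e(J+i-j-j')$ lies strictly between $e(J-j-j')$ and
  $e(J+i-j)=e(J)$. The two vertices in this position are $e(J-j)$ and
  $e(J-j')$, which are distinct by (V1). The formulas (V1) and (V4)
  decide between them.
\end{proof}

\begin{defn}
  A map $h:[N]\to[N']$ {\rm displays} the schedule $\lambda$ if there
  are a vertex $u$ of $[N]$, wires $q_i$ for $i\in I$, and pairwise
  distinct wires $p_j$ for $j\in J$, all different from the $q_i$,
  such that
  \begin{gather}
    h(u\sd\{q_i,p_j\})=h(u),\tag{D1}\\
    h(u\sd\{q_i,p_j,p_{j'}\})=h(u\sd\{p_{j'}\})
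    \iff j<_ij'.\tag{D2}
  \end{gather}
\end{defn}

\begin{cor}\label{jump}
  If $c$ is an early initial factor of $f$ and $hc$ is a late one,
  then $h$ displays $\lambda$.
\end{cor}

\begin{proof}
  Take $u=c(J)$, and take the wires $q_i$ and $p_j$ given by
  Proposition~\ref{early} for $\bar c$. One has $q_i\notin\bar c(J)$
  and $p_j\in\bar c(J)$, so $q_i\neq p_j$. The three vertices other
  than $u$ in (D1) and (D2) are $c(J+i-j)$, $c(J+i-j-j')$ and
  $c(J-j')$. It remains to apply Proposition~\ref{late} to $hc$.
\end{proof}

\subsection*{The invariant}

\begin{thm}\label{main}
  Consider any generators in $\Lip$ and any set of relations between
  them. Suppose that each comparator of $[n]$ is the value of a chosen
  word, so that $w_\lambda$ and $w'_\lambda$ become words. If these
  two words are equivalent, then some generator, or the value of some
  relation, displays $\lambda$.
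\end{thm}

\begin{proof}
  Assume that no generator and no relation displays $\lambda$. Let
  $w=g_t\cdots g_1$ be any word with value $f$, and let $c_k$ be the
  value of $g_k\cdots g_1$. Each $c_k$ is an initial factor of $f$.
  The distance $d(c_kx,c_ky)$ is non-increasing in $k$. It equals $4$
  for $k=0$, and it equals $0$ for $k=t$ by (V2). By
  Corollary~\ref{jump}, it never drops from $4$ to $0$ in one step. So
  some $c_k$ is a middle factor. For such an index $k$, put
  \[\boxed{\Gamma(w)=g_t\cdots g_{k+1}
    \bigl(\med(c_k\varnothing,c_kx,c_ky)\bigr)}.\]
  The indices of middle factors form an interval. On this interval
  $d(c_kx,c_ky)=2$, and the distances from $c_k\varnothing$ to $c_kx$
  and to $c_ky$ are equal to $m+2$ by Lemma~\ref{normal}. By
  Lemma~\ref{median}, the vertex $\Gamma(w)$ does not depend on $k$.

  Now let $svc$ and $sv'c$ be two words with value $f$, where $(v,v')$
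  is a relation with value $h$. We use the same letter for the word
  $c$ and its value. By Corollary~\ref{jump}, it cannot happen that
  $c$ is early and $hc$ is late. So either $c$ is middle or late, or
  $hc$ is early or middle. In the first case, the two words have a
  common middle cut inside $c$ or at its end. In the second case, they
  have one inside $s$ or at its beginning. In both cases, the parts
  before the cut have the same value, and so do the parts after it.
  Hence $\Gamma(svc)=\Gamma(sv'c)$, and $\Gamma$ is constant on
  equivalence classes.

  It remains to compute $\Gamma$ for our two networks. After step (2),
  the images of $\varnothing$, $x$ and $y$ are $\varnothing$, $J+a+a'$
  and $J+b+a'$. This is a middle cut, and the median is $J+a'$. Steps
  (3) to (6) fix this vertex, whereas $\gamma_{aa'}$ sends it to
  $J+a$. Therefore
  \[\Gamma(w_\lambda)=J+a'\neq J+a=\Gamma(w'_\lambda),\]
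  and the two words are not equivalent.
\end{proof}

\section{The size of a presentation}
\label{bounds}

We now count. The first result concerns the relations of $M_n$, and
the second the generators of $\hb$.

\subsection*{Relations}

\begin{prop}\label{upper}
  One has $|M_n|\leq n^{n^2}$.
\end{prop}

\begin{proof}
  An element of $M_n$ is a sequence of comparators followed by a
  permutation of the wires. At each stage, each wire carries a Boolean
  function of the input. A comparator applied to two comparable
  functions acts as the identity or as a transposition, so it can be
  removed by relabelling the wires afterwards.

  Consider a comparator applied to incomparable functions $\phi$ and
  $\psi$. Its two outputs are comparable. A third function which is
  comparable with one of $\phi,\psi$ is comparable with one of the
  outputs. If it is comparable with both, then it is below both or
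  above both, and so it is comparable with both outputs. Thus the
  number of comparable pairs of wires increases. At most $\binom n2$
  comparators are therefore needed, and $|M_n|\leq n!\,(n^2)^{\binom
    n2}\leq n^{n^2}$.
\end{proof}

\begin{thm}\label{size}
  Let $n\geq8$ and $m=\lfloor n/2\rfloor-2$. Let $M$ be any monoid of
  non-expansive self-maps of $[n]$ which contains all the comparators.
  Then every presentation of $M$ has size at least
  \[\frac{(m!)^m}{(2n)^n}=n^{(1/4-o(1))n^2}.\]
  In particular, the least size of a presentation of $M_n$ lies
  between $|M_n|^{1/4-o(1)}$ and $2n(|M_n|+1)$, and both bounds are
  $2^{\Theta(n^2\log n)}$.
\end{thm}

\begin{proof}
  By Proposition~\ref{idle} and Theorem~\ref{main}, each of the
  $(m!)^m$ schedules is displayed by a generator or by the value of a
  relation. By (D2), a schedule displayed by $h:[n]\to[n]$ is
  determined by $h$, $u$, the $q_i$ and the $p_j$. So one map displays
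  at most $2^nn^{2m}\leq(2n)^n$ schedules. This proves the lower
  bound.

  The generators $\sigma_i,\gamma_i$, with one relation for each
  product of a generator and an element of $M_n$, present $M_n$. This
  gives the upper bound. Finally $(m!)^m\leq|M_n|\leq n^{n^2}$, by
  (V4) and Proposition~\ref{upper}.
\end{proof}

\subsection*{Generators}

\begin{thm}\label{generators}
  For $n\geq3$, every generating set of $\hb$ contains at least
  $2^{2^{n-3}}/n!$ endomorphisms of $[n]$.
\end{thm}

\begin{proof}
  Let $O$ be the set of vertices of $[n]$ whose cardinality is odd and
  less than $n$. For a function $\varepsilon:O\to\{0,1\}$, let
  \[f_\varepsilon(z)=\begin{cases}
    \{1,\dots,|z|-1\}\cup\{|z|+\varepsilon(z)\}&\text{if }z\in O,\\
    \{1,\dots,|z|\}&\text{otherwise.}
  \end{cases}\]
  This defines $2^{|O|}$ distinct graded maps. None is invertible,
  since each is constant on the vertices of cardinality $2$.

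  Let $e:[n]\to[n]$ be graded and not invertible. By
  Lemma~\ref{graded}(3), one has $e(\{p\})=e(\{q\})=\{r\}$ for some
  $p\neq q$ and some $r$. The $3\cdot2^{n-3}$ vertices of odd
  cardinality which meet $\{p,q\}$ are sent among the $2^{n-2}$
  vertices of odd cardinality which contain $r$. The top vertex is
  alone in its fibre. Hence $|e(O)|\leq|O|-2^{n-3}$. If
  $f_\varepsilon$ factors as $se$, then $\varepsilon$ is constant on
  the fibres of $e$ in $O$. This can happen for at most
  $2^{|O|-2^{n-3}}$ functions $\varepsilon$.

  A word with value $f_\varepsilon$ consists of endomorphisms of
  $[n]$. Stopping it at its first non-invertible letter gives
  $f_\varepsilon=sg\pi$, where $g$ is a non-invertible generator and
  $\pi$ is a permutation of the wires. So at least $2^{2^{n-3}}$ pairs
  $(g,\pi)$ are needed.
\end{proof}

In particular $\ob\neq\hb$. This is \cite[Theorem~3.1.16]{Gau10}. The
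map $[3]\to[3]$ given there as a witness is in fact
$\gamma_{32}\gamma_{31}$, which belongs to $\ob$, so
Theorem~\ref{generators} also repairs the proof of that statement.

\section{A presentation of the Hecke group algebra}
\label{ring}

In this section the endomorphisms of $[n]$ are viewed as linear
operators on maximal chains. We determine the ring which they span.

\subsection*{The action on maximal chains}

\begin{nota}
  Let $s_i=(i\ i+1)\in\Sy_n$. The length of $u\in\Sy_n$ is $\ell(u)$,
  and $D(u)=\{k\mid\ell(us_k)<\ell(u)\}$. For a set $D$ of indices,
  $\Sy_D$ is the subgroup generated by the $s_k$ with $k\in D$. A pair
  $(u,u')$ is {\rm free} if $D(u)\cap D(u')=\varnothing$. Let $h_n$ be
  the number of free pairs.
\end{nota}

Identify $u\in\Sy_n$ with the maximal chain of $[n]$ which adds the
wires in the order $u(n),\dots,u(1)$. Then $\sigma_i$ sends $u$ to
$s_iu$, and $\gamma_i$ sends $u$ to the longer of $u$ and $s_iu$. Let
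$H_n$ be the ring of endomorphisms of $\Z\Sy_n$ spanned by the maps of
$\hb([n],[n])$.

In any ring where (R2) holds, the product $\gamma_v$ of the $\gamma_i$
along a reduced word for $v\in\Sy_n$ is independent of the word. One
has $\gamma_i\gamma_v=\gamma_v$ if $\ell(s_iv)<\ell(v)$, and
$\gamma_i\gamma_v=\gamma_{s_iv}$ otherwise. The same rule holds on the
right. Thus $\gamma_v\gamma_u=\gamma_{v*u}$ for a permutation $v*u$,
which is $v$ if $u\in\Sy_{D(v)}$ and is longer than $v$ otherwise. On
maximal chains, $\gamma_v$ sends $u$ to $v*u$.

The next statement is proved in \cite{HT09} for the algebra generated
by the $\sigma_i$ and the $\gamma_i$. We reproduce the argument, since
we need it over $\Z$ and for all adjacency-preserving maps.

\begin{prop}\label{basis}
  The operators $\gamma_vw^{-1}$, for the free pairs $(w,v)$, form a
  $\Z$-basis of $H_n$. In particular $H_n$ has rank $h_n$, and it is
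  generated by the $\sigma_i$ and the $\gamma_i$.
\end{prop}

\begin{proof}
  For $T\in H_n$, let $T(u,u')$ be the coefficient of $u'$ in $T(u)$.
  Two chains lie in the same coset $u\langle s_k\rangle$ if and only
  if they agree at all heights except $n-k$. Graded maps preserve this
  property. Hence
  \[T(u,u')+T(u,u's_k)=T(us_k,u')+T(us_k,u's_k).\]
  If $k\in D(u)\cap D(u')$, this expresses $T(u,u')$ by entries for
  which $\ell(u)+\ell(u')$ is smaller. So $T$ is determined by its
  entries at the free pairs.

  Now let $T=\gamma_vw^{-1}$ with $(w,v)$ free. Let $(u,u')$ be a free
  pair with $\ell(u')\leq\ell(v)$ and $T(u,u')\neq0$. Then
  $u'=v*(w^{-1}u)$, which forces $u'=v$ and $u\in w\Sy_{D(v)}$. This
  coset contains exactly one element without descent in $D(v)$, so
  $u=w$. Moreover $T(w,v)=1$. The matrix of the free entries of our
  operators is therefore unitriangular, when free pairs are ordered by
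  the length of their second member.
\end{proof}

Thus $H_n$ is the integral form of the Hecke group algebra of $\Sy_n$.

\subsection*{The presentation}

Two more relations hold in $H_n$:
\begin{gather}
  \sigma_i\gamma_{i+1}\sigma_i\,\gamma_i\gamma_{i+1}\gamma_i
  =\gamma_i\gamma_{i+1}\gamma_i,\tag{R4}\\
  \gamma_i+\sigma_i\gamma_i=1+\sigma_i.\tag{R5}
\end{gather}
The first says that the comparator $\gamma_{i,i+2}$ is idle once three
consecutive wires have been sorted. The second says that $\gamma_i(u)$
and $\sigma_i\gamma_i(u)$ are $u$ and $\sigma_i(u)$ in some order.

\begin{nota}
  Let $A_n$ be the ring generated by the symbols $\sigma_i$ and
  $\gamma_i$, for $1\leq i<n$, subject to {\rm (R1)--(R5)}.
\end{nota}

By (R1), each $w\in\Sy_n$ defines an invertible element of $A_n$. For
$p\neq q$, put $\gamma_{pq}=w\gamma_1w^{-1}\in A_n$, where $w(1)=p$
and $w(2)=q$. This does not depend on $w$, because $\gamma_1$ commutes
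with $\sigma_3,\dots,\sigma_{n-1}$. One has
$w\gamma_{pq}w^{-1}=\gamma_{w(p)w(q)}$ for every $w$. The middle
relation of (R3) reads
$\gamma_{i+1}=(\sigma_i\sigma_{i+1})\gamma_i(\sigma_i\sigma_{i+1})^{-1}$,
so $\gamma_{i,i+1}=\gamma_i$ by induction on $i$. Conjugating
$\gamma_1\sigma_1=\gamma_1$ and (R4) gives, for distinct $p,q,r$,
\begin{equation}\label{conj}
  \gamma_{qp}=(p\ q)\gamma_{pq},\qquad
  \gamma_{pr}\gamma_{pq}\gamma_{qr}\gamma_{pq}
  =\gamma_{pq}\gamma_{qr}\gamma_{pq}.
\end{equation}

\begin{lem}\label{eigen}
  Let $D\subseteq\{1,\dots,n-1\}$, and let $\xi$ be an element of a
  left $A_n$-module. Suppose that $\gamma_i\xi=\xi$ for $i\in D$ and
  $\gamma_i\xi=0$ for $i\notin D$. Then the abelian group $A_n\xi$ is
  spanned by the elements $w\xi$ with $D(w)\subseteq D$.
\end{lem}

\begin{proof}
  Cut $\{1,\dots,n\}$ into consecutive blocks, with a cut after each
  element of $D$. Let $Y\subseteq\Sy_n$ be the subgroup which
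  preserves each block. By (R5), one has $\sigma_i\xi=-\xi$ for
  $i\notin D$. So $Y$ acts on $\xi$ by the sign. Consequently, if
  $\gamma_{pq}\xi=\eta\xi$ with $\eta\in\{0,1\}$, then
  $\gamma_{w(p)w(q)}\xi=\eta\xi$ for all $w\in Y$. It follows that
  $\gamma_{pq}\xi=0$ when $p$ and $q$ are in the same block, and that
  $\gamma_{pq}\xi=\xi$ when $p<q$ are in adjacent blocks.

  By the second formula of \eqref{conj}, the equalities
  $\gamma_{pq}\xi=\gamma_{qr}\xi=\xi$ imply $\gamma_{pr}\xi=\xi$. So
  $\gamma_{pq}\xi=\xi$ whenever $p<q$ are in different blocks. By the
  first formula, $\gamma_{pq}\xi$ belongs to $\Z\Sy_n\xi$ for all
  $p\neq q$. Since
  \[\gamma_iw\xi=w\gamma_{w^{-1}(i),w^{-1}(i+1)}\xi,\]
  the group $\Z\Sy_n\xi$ is a submodule, and it is equal to $A_n\xi$.
  Finally, each coset $wY$ contains an element all of whose descents
  are in $D$.
\end{proof}

\begin{thm}\label{hecke}
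  The canonical map $A_n\to H_n$ is an isomorphism. In other words,
  {\rm (R1)--(R5)} is a presentation of the Hecke group algebra of
  $\Sy_n$ over $\Z$.
\end{thm}

\begin{proof}
  Let $L_k$ be the left ideal of $A_n$ generated by the $\gamma_v$
  with $\ell(v)\geq k$. Then $L_0=A_n$, and $L_k=0$ for $k>\binom n2$.
  If $\ell(v)=k$, the class of $\gamma_v$ in $L_k/L_{k+1}$ satisfies
  the hypothesis of Lemma~\ref{eigen} with $D=D(v^{-1})$. By
  descending induction on $k$, the abelian group $A_n$ is spanned by
  the elements $w\gamma_v$ with $D(w)\subseteq D(v^{-1})$.

  Let $w_0$ be the longest permutation. The set $D(w_0v^{-1})$ is the
  complement of $D(v^{-1})$, so this spanning family has $h_n$
  members. By Proposition~\ref{basis}, the group $A_n$ maps onto the
  free abelian group $H_n$ of rank $h_n$. Such a surjection is
  bijective.
\end{proof}

Apart from the commutations, each of our relations involves at most
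three consecutive wires. Consequently, take any complete list of
relations for $n=3$, apply it to every three consecutive wires, and
add the commutations. The resulting list implies (R1)--(R5), so it is
complete for all $n\geq3$.

\part{Computer-scientific application}

\section{Local identities between circuits}
\label{circuits}

A monoidal presentation is a set of gates together with identities
between circuits, each of which may be applied to any subcircuit. We
show here that no finite presentation of this kind can accommodate the
comparator.

\begin{defn}
  The {\rm width} of a map $h:[N]\to[N']$ is the number of its input
  wires $p$ such that no output coordinate of $h$ is equal to the
  $p$-th input coordinate.
\end{defn}

\begin{thm}\label{nofinite}
  Let $\mathcal C$ be a monoidal subcategory of $\Lip$ which contains
  $\sigma_1:[2]\to[2]$ and $\gamma_1:[2]\to[2]$. Then $\mathcal C$ has
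  no presentation whose generators and relations have values of
  bounded width. In particular, $\mathcal C$ is not finitely presented
  as a monoidal category.
\end{thm}

\begin{proof}
  The category $\mathcal C$ contains all the comparators. Fix a
  presentation, an integer $m\geq2$ and a schedule, and take $n=2m+4$.
  By Proposition~\ref{idle} and Theorem~\ref{main}, the value $h$ of
  some generator or relation displays this schedule. By (D1), no
  output coordinate of $h$ is equal to the input coordinate $p_j$. So
  $h$ has width at least $m$.

  A finite monoidal presentation gives a presentation of the
  underlying category as follows. The generators are the maps
  $\id\otimes g\otimes\id$. The relations are the given ones tensored
  with identities, and the interchange relations between two
  generators acting on disjoint sets of wires. If all the given
  generators and relations have at most $r$ inputs, then all these
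  values have width at most $2r$.
\end{proof}

Constants, the discarding of a wire, negation, and the two connections
$\max,\min:[2]\to[1]$ are non-expansive. The theorem therefore covers
comparator circuits with or without negation. It also covers every
category obtained by adjoining a transverse degeneracy to one of the
symmetric cubical sites of \cite{GM03}. The hypothesis of
non-expansiveness cannot be dropped, since the category of all maps
between cubes has a finite monoidal presentation \cite{Laf03}.

A \textit{category of cubes} is a category $\mathcal A$ with
$\square\subseteq\mathcal A\subseteq\hb$. It is \textit{thick} if,
whenever a map of $\mathcal A$ is written as an endomorphism followed
by a map of $\square$, that endomorphism belongs to $\mathcal A$ (see
\cite{Gau26}).

\begin{cor}
  Among the thick monoidal categories of cubes which contain the
  symmetries, $\square_S$ is the only one which is finitely presented
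  as a monoidal category.
\end{cor}

\begin{proof}
  The category $\square_S$ is finitely presented \cite{GM03}. Any
  other such category $\mathcal A$ contains, by thickness, an
  endomorphism $g$ which is not a permutation of the wires. By
  Lemma~\ref{graded}(3), the map $g$ identifies two singletons.
  Restrict $g$ to the square which they span. By thickness again,
  $\mathcal A$ contains a non-invertible endomorphism of $[2]$, which
  is $\gamma_1$ or $\sigma_1\gamma_1$. So Theorem~\ref{nofinite}
  applies.
\end{proof}

\section{Linear identities between execution paths}
\label{paths}

We finally give the sense in which $\hb$ does have a small
presentation.

\begin{defn}
  An {\rm execution path} of $[n]$ is a sequence of vertices
  $z_0<z_1<\dots<z_k$, with $k\geq0$, in which consecutive terms are
  at distance $1$. Let $P[n]$ be the free abelian group on these
  paths. The $\Z$-linear category $\hb^{\,\mathrm{lin}}$ has the cubes
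  as objects. Its morphisms from $[m]$ to $[n]$ are the integer
  combinations of the operators $P[m]\to P[n]$ induced by the maps of
  $\hb([m],[n])$.
\end{defn}

The relations involving faces are those of
\cite[Propositions~3.1.9 and~3.1.12]{Gau10}, together with the
cocubical relations. Writing $\theta$ for $\sigma$ or $\gamma$, they
are
\begin{equation}\tag{R0}
\begin{gathered}
  \delta_j^\beta\delta_i^\alpha=\delta_i^\alpha\delta_{j-1}^\beta
  \quad\text{and}\quad
  \theta_j\delta_i^\alpha=\delta_i^\alpha\theta_{j-1}\quad(i<j),\qquad
  \theta_j\delta_i^\alpha=\delta_i^\alpha\theta_j\quad(i>j+1),\\
  \sigma_j\delta_i^\alpha=\delta^\alpha_{2j+1-i}
  \quad\text{and}\quad
  \gamma_j\delta_i^\alpha=\delta^\alpha_{j+1-\alpha}
  \quad(i\in\{j,j+1\}).
\end{gathered}
\end{equation}

\begin{thm}\label{lincat}
  The $\Z$-linear category $\hb^{\,\mathrm{lin}}$ is presented by the
  generators $\delta_i^\alpha$, $\sigma_i$, $\gamma_i$ and the
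  relations {\rm (R0)--(R5)}.
\end{thm}

\begin{proof}
  Every execution path is the segment of a maximal chain between two
  heights. Taking this segment is a linear operation which commutes
  with graded maps. So a linear identity between endomorphisms of
  $[m]$ holds on $P[m]$ if and only if it holds on maximal chains.
  Hence $\hb^{\,\mathrm{lin}}([m],[m])=H_m$, and all the relations are
  valid.

  Every map of $\hb$ is an endomorphism followed by a map
  $\delta\in\square([m],[n])$. Such a $\delta$ is injective on paths.
  Distinct maps $\delta$ send maximal chains to paths with distinct
  pairs of endpoints. Therefore
  \[\hb^{\,\mathrm{lin}}([m],[n])=
  \bigoplus_{\delta\in\square([m],[n])}\delta\,H_m.\]
  In the presented category, (R0) rewrites every word as a word in the
  $\sigma_i$ and the $\gamma_i$ followed by a map of $\square$. So its
  group of morphisms from $[m]$ to $[n]$ is a quotient of
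  $\bigoplus_\delta\delta A_m$. The composite of this quotient map
  with the canonical map to $\hb^{\,\mathrm{lin}}([m],[n])$ is
  bijective by Theorem~\ref{hecke}. Hence the canonical map is
  bijective.
\end{proof}

\part{Appendix}

\section{The transverse symmetric precubical set of labels}
\label{lab}

Let $\Sigma$ be a set of actions. The precubical set $!\Sigma$ has the
words of length $n$ as $n$-cubes, and its faces delete a letter. Let
$\mathcal L(!\Sigma)$ be the presheaf over $\hb$ freely generated by
$!\Sigma$. Call a presheaf \textit{thin} if each of its cubes of
dimension at least $2$ is determined by its boundary. The presheaf of
labels of \cite{Gau10} is the reflection of $\mathcal L(!\Sigma)$ into
thin presheaves. It can be described without any presentation of
$\hb$.

\begin{nota}
  Let $\Lambda_n$ be the set of increasing maps $\rho$ from $[n]$ to
  the finite multisets over $\Sigma$ such that $\rho(z)$ has $|z|$
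  elements. The formula
  $(g^*\rho)(z)=\rho(g(z))-\rho(g(\varnothing))$ makes $\Lambda$ a
  presheaf over $\hb$.
\end{nota}

\begin{prop}\label{labels}
  The presheaf of labels is isomorphic to $\Lambda$.
\end{prop}

\begin{proof}
  Sending a word $(t_1,\dots,t_n)$ to the map $z\mapsto\sum_{p\in
    z}t_p$ is compatible with faces. It therefore defines a morphism
  $\mathcal L(!\Sigma)\to\Lambda$. This morphism is bijective in
  dimensions $0$ and $1$, since $\hb$ and $\square$ have the same maps
  out of $[0]$ and $[1]$.

  It is also surjective. Given $\rho\in\Lambda_n$, list the multiset
  $\rho(\{1,\dots,n\})$ as a word $(t_1,\dots,t_n)$. If an action $t$
  occurs $k$ times in $\rho(z)$, put in $g(z)$ the first $k$ positions
  of $t$ in this word. Then $g$ is graded, and $\rho$ is the image of
  $g^*(t_1,\dots,t_n)$.

  A cube of $\Lambda$ is determined by its edges, so $\Lambda$ is
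  thin. In any thin presheaf $Y$, a cube of positive dimension is
  determined by its edges, by induction on the dimension. Two cubes of
  $\mathcal L(!\Sigma)$ with the same image in $\Lambda$ have the same
  edges. So they have the same image under every morphism
  $\mathcal L(!\Sigma)\to Y$, and such a morphism factors uniquely
  through $\Lambda$.
\end{proof}

\end{document}
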